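\documentclass{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\title[Unique continuation from $C^1$ boundaries]{Unique continuation from $C^1$ boundaries for fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of $(-\Delta)^su=hu$, $0<s<1$, which vanish outside a $C^1$ domain or a Lipschitz domain with small constant. We prove that a nontrivial solution has finite vanishing order at almost every boundary point. This order belongs to $s+\N$ and is locally integrable along the boundary. The result is the fractional counterpart of Tolsa's theorem for harmonic functions. Finite order holds at every point under a Dini condition, and also under a logarithmic condition which is not Dini. Exceptional points do occur, however: for every $s>1/2$ and $N\ge5$ we construct a $C^1$ domain and a nontrivial $s$-harmonic function which vanishes outside the domain, and to infinite order at a boundary point.
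\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with strong unique continuation at the boundary for the fractional Laplacian, in domains with little regularity. De Luca, Felli and Vita proved that a nontrivial solution cannot vanish to infinite order at a boundary point if the domain is $C^{1,1}$ near that point \cite{DFV22}, or coincides there with a cone having a $C^{1,1}$ section \cite{DFV24}. The latter paper also allows a Hardy potential at the vertex. We show that in $C^1$ domains the property survives at almost every boundary point, and that it can fail at individual points.

For harmonic functions, the problem goes back to a question of Lin \cite{Lin}. If a harmonic function in a Lipschitz domain vanishes on an open part of the boundary, and its normal derivative vanishes on a subset of positive measure of that part, must the function be zero? The frequency method of \cite{GL} gave a positive answer in convex domains \cite{AEK} and in Dini domains \cite{AE,KN}, where a doubling inequality holds at every point. Tolsa \cite{Tol} reached $C^1$ domains and Lipschitz domains with small constant, using Logunov's combinatorial method \cite{Log} to control the frequency at almost every point; see also \cite{Gal,LMNN}.

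For fractional equations, interior strong unique continuation was proved in \cite{FF,Rul}, and recently for critical potentials in \cite{Pra}. The Dirichlet problem in Lipschitz domains is studied in \cite{CFR}, and boundary unique continuation for a spectral fractional operator in \cite{DFV26}. For the operator considered here, the boundary results we know in the literature are those of \cite{DFV22,DFV24}.

Let $N\ge2$, $s\in(0,1)$ and $\N=\{0,1,2,\dots\}$. Given a Lipschitz function $\varphi:\R^{N-1}\to\R$ with $\varphi(0)=0$, set
\[
\Omega=\Omega_\varphi=\{(x',x_N)\in\R^N:x_N<\varphi(x')\},\qquad \Gamma=\partial\Omega\cap B_1',
\]
where $B'_r(x)$ is a ball of $\R^N$ and $B_r'=B_r'(0)$. We consider weak solutions $u\in\mathcal D^{s,2}(\R^N)$ of
\begin{equation}\label{eq}
\begin{cases}
(-\Delta)^su=hu&\text{in }\Omega\cap B_1',\\
u=0&\text{in }B_1'\setminus\Omega,
\end{cases}
\qquad h\in W^{1,p}(B_1'),\quad \frac N{2s}<p<\infty.
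\end{equation}
Let $U$ be the Caffarelli--Silvestre extension \cite{CS} of $u$ to $\R^{N+1}_+=\{z=(x,t):t>0\}$. Write $dm=t^{1-2s}dz$, and let $B_r^+(x)$ be the upper half-ball centered at $(x,0)$. For $u\not\equiv0$ we define the doubling index $n$ and its maximal function $n^*$ by
\[
I(x,r)=\int_{B_r^+(x)}U^2\,dm,\qquad n(x,r)=\log_2\frac{I(x,r)}{I(x,r/2)},\qquad n^*(x)=\sup_{j\in\N}n(x,2^{-j}).
\]
We call $x\in\Gamma$ a \emph{doubling point} if $n^*(x)<\infty$. The \emph{vanishing order} of $u$ at $x$ is
\[
\gamma(x)=\lim_{r\to0^+}\frac{1}{2\log r}\log\Big(r^{-N}\int_{B_r'(x)}u^2\Big),
\]
when the limit exists. We say that $u$ vanishes to infinite order at $x$ if $\int_{B_r'(x)}u^2=O(r^k)$ for all $k$. This cannot happen at a doubling point, by Proposition \ref{blowup}, which also describes the blow-up limits.

Our first main result is the following.

\begin{theorem}\label{main}
For every $q\in[1,\infty)$ there exists $\e_0=\e_0(N,s,p,q)>0$ with the following property. Assume that either $\Lip\varphi\le\e_0$ or $\varphi\in C^1$, and let $u$ be a nontrivial solution of \eqref{eq}. Then
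\[
n^*\in L^q_{\rm loc}(\Gamma).
\]
At $\mathcal H^{N-1}$-almost every $x\in\Gamma$ the order $\gamma(x)$ exists and belongs to $s+\N$, and $\gamma\in L^q_{\rm loc}(\Gamma)$. If $\varphi\in C^1$, the doubling points form a relatively open subset of $\Gamma$, and $\gamma(x)\in s+\N$ at each of them.
\end{theorem}

\begin{corollary}
Let $\varphi\in C^1$ or $\Lip\varphi\le\e_0(N,s,p,1)$. If a solution of \eqref{eq} vanishes to infinite order on a subset of $\Gamma$ of positive surface measure, then it vanishes identically in $\R^N$.
\end{corollary}

In contrast with the local case, it is not enough to assume that the normal derivative $u/d^s$ vanishes, $d$ being the distance to the boundary. In a ball, a suitable combination of two solutions with radial sources supported away from the boundary has $u/d^s\equiv0$ on the sphere.

Next we give conditions under which a prescribed point is a doubling point. Let
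\[
\vartheta(r)=\frac1r\operatorname*{ess\,sup}_{|x'|<r}\big(x'\cdot\nabla\varphi(x')-\varphi(x')\big)_+ .
\]

\begin{theorem}\label{point}
There is an absolute constant $c_0>0$ such that the origin is a doubling point of every nontrivial solution of \eqref{eq}, provided that one of the following holds:
\begin{itemize}
\item[(i)] $\int_0^1\vartheta(r)\,\frac{dr}r<\infty$;
\item[(ii)] $|\nabla\varphi(x')|\le c_0/|\log|x'||$ for almost every $x'$ near $0$.
\end{itemize}
\end{theorem}

Condition (i) puts no restriction on the Lipschitz constant. It covers convex domains, Dini domains and all Lipschitz cones. Condition (ii) goes beyond the Dini class. Our second main result shows that some condition is necessary, so that ``almost every'' cannot be replaced by ``every'' in Theorem \ref{main}.

\begin{theorem}\label{counter}
Let $s\in(1/2,1)$ and $N\ge5$. There exist $\varphi\in C^1(\R^{N-1})\cap C^\infty(\R^{N-1}\setminus\{0\})$ and a nontrivial solution $u$ of \eqref{eq} with $h=0$, vanishing in $\R^N\setminus\Omega$, such that $u(x)=O(|x|^k)$ as $x\to0$ for every $k$.
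\end{theorem}

The theorems leave open the almost everywhere statement for large Lipschitz constants. We also do not know whether Theorem \ref{counter} holds for $2\le N\le4$.

Let us describe the proofs. As in \cite{Tol,LMNN}, a small shift of the center shows that the doubling index grows at most by a factor $1+\delta$ from one scale to the next. In the local case this loss is compensated by quantitative Cauchy uniqueness, which forces a large index to drop on a fixed portion of the boundary. That step is false here. The set $\Gamma$ has codimension two in $\R^{N+1}$, and for a half-space there are solutions depending only on $(x_N,t)$ and homogeneous of any degree $k+s$. Their index never drops. We prove instead that \emph{an increase of the index forces a drop nearby}. If there is no drop, $U$ is exponentially small near $\Gamma$ and is close to a solution for the half-space. The gaps in the spectrum of the half-space then forbid an increase. This use of gaps is related to Simon's three annuli argument \cite{Sim} and to \cite{KL}, but here it must be uniform as the index tends to infinity.

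For Theorem \ref{counter} we raise the vanishing order step by step, changing the domain at smaller and smaller scales. For a half-space the orders are $k+s$. A solution of high degree can concentrate near a great circle. On an almost flat cone its order moves to about $k+2s$ if the circle lies outside the cone, and to about $k$ if it lies inside. When $2s>1$, orders issuing from $k+s$ and $k+1+s$ therefore cross, and we use boundary variations to pass from one to the other. Switching between modes goes back to Pli\'s \cite{Pli} and Miller \cite{Mil}. Climbing a spectrum through crossings is an idea from quantum dynamics and control \cite{BGRS,Tur}.

\subsection*{Structure of the paper}
Section \ref{s2} recalls the extended problem and its homogeneous solutions. Section \ref{s3} contains a Pohozaev inequality and the almost monotonicity of the doubling index. Theorems \ref{main} and \ref{point} are proved in Section \ref{s4}, and Theorem \ref{counter} in Section \ref{s5}.

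\section{Preliminaries}\label{s2}

\subsection{Weak solutions}
The spaces $L^2$, $H^1$ and $\mathcal D^{1,2}$ on subsets of $\R^{N+1}_+$ are taken with respect to $m$. A function and its trace on $\{t=0\}$ are denoted by the same letter. We put $\sigma=2s-N/p>0$, and $\partial^+B_r^+$ is the spherical part of $\partial B_r^+$.

A function is \emph{admissible} for $\Omega$ if its trace vanishes almost everywhere outside $\Omega$. The extension $U$ of a solution of \eqref{eq} is admissible in $B_1^+$ and satisfies
\begin{equation}\label{weak}
\int\nabla U\cdot\nabla V\,dm=\kappa_s\int hUV\,dx
\end{equation}
for all admissible $V\in H^1(B_1^+)$ vanishing on $\partial^+B_1^+$, where $\kappa_s>0$. Smooth functions with compact support in $B_1^+\cup(\Omega\cap B_1')$ are dense among these $V$, as one sees by translating in the direction $-e_N$ and mollifying. An admissible function satisfying \eqref{weak} with $h=0$ in some region is called \emph{$\Omega$-harmonic} there.

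H\"older's inequality and the trace inequality \cite[Lemma 2.6]{FF} give
\begin{equation}\label{trace}
\int_{B_r'}|f|V^2\le Cr^\sigma\|f\|_{L^p(B_r')}\Big(\int_{B_r^+}|\nabla V|^2dm+\frac{N-2s}{2r}\int_{\partial^+B_r^+}t^{1-2s}V^2\Big).
\end{equation}
Suppose that $r^\sigma\|h\|_{L^p}$ is small. Then $U$ is the unique minimizer of $\int_{B_r^+}|\nabla V|^2dm-\kappa_s\int_{B_r'}hV^2$ among admissible functions equal to $U$ on $\partial^+B_r^+$, and it satisfies Caccioppoli's inequality
\begin{equation}\label{cacc}
\int_{B_\rho^+}|\nabla U|^2dm\le\frac C{(r-\rho)^2}\int_{B_r^+}U^2dm,\qquad \rho<r.
\end{equation}

Solutions are real analytic in $\{t>0\}$, so $I(x,r)>0$ if $u\not\equiv0$. We also use the \emph{weak unique continuation property} \cite{FF,Rul}: an $\Omega$-harmonic function in a connected region, whose trace vanishes on a nonempty open subset of $\Omega$ in that region, is zero.

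\subsection{Spherical eigenvalues}
Let $\cC=\Omega_\varphi$ be a cone, that is, let $\varphi$ be $1$-homogeneous. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\mathbb S^N_+,t^{1-2s})$. The form $\int_{\mathbb S^N_+}t^{1-2s}|\nabla\psi|^2$ on admissible functions has an orthonormal basis of eigenfunctions $\psi_j$, $j\ge1$; see \cite[Section 2]{DFV24}. We write the eigenvalues as $\gamma_j(\gamma_j+N-2s)$, with $0<\gamma_1<\gamma_2\le\dots$, and set
\[
v_j=|z|^{\gamma_j}\psi_j(z/|z|),\qquad v_j^*=|z|^{2s-N-2\gamma_j}v_j .
\]
We identify $v_j$ with $\psi_j$, and extend $v\mapsto v^*$ by linearity.

A $\cC$-harmonic function in a half-annulus has an expansion $W=\sum(c_jv_j+d_jv_j^*)$, where
\begin{equation}\label{wr}
\int_{\partial^+B_r^+}t^{1-2s}(v_j^*\partial_rW-W\partial_rv_j^*)=(2\gamma_j+N-2s)\,c_j .
\end{equation}
If $W\in\mathcal D^{1,2}$ is $\cC$-harmonic outside a half-ball, then $c_j=0$ there. If $W$ is $\cC$-harmonic in a half-ball, then $d_j=0$ and
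\begin{equation}\label{series}
I_W(r):=\int_{B_r^+}W^2dm=\sum_j\frac{c_j^2}{\ell_j}\,r^{\ell_j},\qquad \ell_j=2\gamma_j+N+2-2s.
\end{equation}
For the half-space $\HH=\{x_N<0\}$, it is proved in \cite{DFV22} that
\begin{equation}\label{half}
\{\gamma_j\}=s+\N,\qquad\text{hence}\qquad\{\ell_j\}=N+2+2\N .
\end{equation}
The first mode is a multiple of $U_0=(\sqrt{x_N^2+t^2}-x_N)^s$.

\section{Pohozaev inequality and almost monotonicity}\label{s3}

In Sections \ref{s3} and \ref{s4}, $u$ is a nontrivial solution of \eqref{eq}. Constants denoted by $K$ may depend on the data, while those denoted by $C$ depend at most on $N,s,p,q$.

\begin{lemma}\label{three}
Let $B_R'(y)\subset B_1'$, with $R$ small depending on $h$. Assume that $y+\lambda(x-y)\in\Omega$ whenever $x\in\Omega\cap B_R'(y)$ and $0<\lambda\le1$. Then, for $r_1<r_2<r_3\le R$,
\begin{equation}\label{3b}
\log\frac{I(y,r_2)}{I(y,r_1)}\le e^{KR^\sigma}\,\frac{\log(r_2/r_1)}{\log(r_3/r_2)}\,\log\frac{I(y,r_3)}{I(y,r_2)},
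\end{equation}
where $K$ depends only on $N,s,p$ and $\|h\|_{W^{1,p}}$.
\end{lemma}

\begin{proof}
Translate $y$ to the origin. Let $0\le\zeta\in C_c^\infty([0,R))$ be constant near $0$. For small $\delta\ge0$, the function $U((1+\delta\zeta(|z|))z)$ is admissible, by the assumption on $\Omega$. By minimality, the derivative of its energy at $\delta=0$ is nonnegative. After a change of variables this reads
\[
\int\big[|z|\zeta'\,(2U_r^2-|\nabla U|^2)-(N-2s)\zeta|\nabla U|^2\big]dm+\kappa_s\int\big[\zeta\,x\cdot\nabla h+(N\zeta+|x|\zeta')h\big]u^2\ge0 .
\]
Letting $\zeta$ tend to the indicator function of $[0,r]$ gives, for almost every $r$, the Pohozaev inequality
\[
r\int_{\partial^+B_r^+}t^{1-2s}(|\nabla U|^2-2U_r^2)-\kappa_sr\int_{\partial B_r'}hu^2\ge(N-2s)\int_{B_r^+}|\nabla U|^2dm-\kappa_s\int_{B_r'}(x\cdot\nabla h+Nh)u^2 .
\]

We continue as in \cite[Section 4]{DFV24}. Set
\[
D=r^{2s-N}\Big(\int_{B_r^+}|\nabla U|^2dm-\kappa_s\int_{B_r'}hu^2\Big),\qquad H=r^{2s-N-1}\int_{\partial^+B_r^+}t^{1-2s}U^2,\qquad \mathcal N=\frac DH .
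\]
Here $H>0$ by uniqueness of the minimizer, and $\mathcal N+\frac{N-2s}2>0$ by \eqref{trace}. The equation gives $rH'=2D=2r^{2s-N}\int_{\partial^+B_r^+}t^{1-2s}UU_r$. The Pohozaev inequality gives
\[
D'\ge2r^{2s-N}\int_{\partial^+B_r^+}t^{1-2s}U_r^2-\kappa_sr^{2s-N-1}\int_{B_r'}(2sh+x\cdot\nabla h)u^2 .
\]
By Cauchy--Schwarz and \eqref{trace}, $\mathcal N'\ge-Kr^{\sigma-1}(\mathcal N+\frac{N-2s}2)$.

The function $\tilde H(r)=r\partial_rI(0,r)=r^{N+2-2s}H$ satisfies $r\tilde H'/\tilde H=2\mathcal N+N+2-2s>0$. Hence $e^{Kr^\sigma}r\tilde H'/\tilde H$ is nondecreasing, and \eqref{3b} holds for $\tilde H$ and the radii $\lambda r_i$, for all $0<\lambda\le1$. This means that $\tilde H(\lambda r_2)\le\tilde H(\lambda r_1)^{1-\theta}\tilde H(\lambda r_3)^\theta$, with $\theta\in(0,1)$ independent of $\lambda$. Integrating with respect to $d\lambda/\lambda$ and using H\"older's inequality, we obtain the same inequality for $I$, which is \eqref{3b}.
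\end{proof}

\begin{lemma}\label{almost}
If $r$ is small and $\vartheta(r)\le1/10$, then
\[
n(0,r/2)\le(1+C\vartheta(r)+Kr^\sigma)\,n(0,r),
\]
with $C$ absolute. Moreover, $\vartheta(r)\le2\e$ if $|\nabla\varphi|\le\e$ for $|x'|<r$.
\end{lemma}

\begin{proof}
Write $\vartheta=\vartheta(r)$. For $|x'|<r$, the function $\lambda\mapsto(\varphi(\lambda x')+\vartheta r)/\lambda$ is nonincreasing on $(0,1]$. Hence Lemma \ref{three} applies with $y=-\vartheta re_N$ and $R=r$. Take $r_1=(\frac14-\vartheta)r$, $r_2=(\frac12+\vartheta)r$ and $r_3=(1-\vartheta)r$. The estimate follows from
\[
I(y,r_1)\le I(0,r/4),\qquad I(y,r_2)\ge I(0,r/2),\qquad I(y,r_3)\le I(0,r).
\]
The last assertion is immediate.
\end{proof}

\section{Spectral gaps and blow-up analysis}\label{s4}

\subsection{Barriers for the doubling index}
Like Lemma \ref{almost}, the next lemma is stated at the origin and applies at the other points of $\Gamma$ by translation.

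\begin{lemma}\label{gap}
There exists $\bar\tau=\bar\tau(N,s,p)$ such that the following holds for every $\tau$ in
\[
\mathcal T=\{\tau\in N+1+2\N:\tau\ge\bar\tau\}.
\]
Let $r<1/2$, $r^\sigma\|h\|_{L^p}\le\tau^{-10}$, and $|\nabla\varphi|\le\e$ for $|x'|<r$. Assume that either
\begin{itemize}
\item[(a)] $\e\le\tau^{-10}$, or
\item[(b)] for some $\eta\in[4\e,1]$, the tube $Z=\{|x'|<r,\ |(x_N,t)|<\eta r,\ t>0\}$ satisfies
\[
r^2\int_Z|\nabla U|^2dm\le\tau^{-10}I(0,r/4).
\]
\end{itemize}
Then $n(0,r)\le\tau$ implies $n(0,r/2)\le\tau$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$ and $\|h\|_{L^p}\le\tau^{-10}$, and write $I(\rho)=I(0,\rho)$. In case (a), define $Z$ with $\eta=1$. Suppose that $n(0,1)\le\tau<n(0,1/2)$.

The value of $\rho^{-\tau}I(\rho)$ at $1/2$ is at least its values at $1/4$ and $1$. With $\lambda=2^{1/\tau}$, its maximum on $\{\lambda^{-i}:0\le i\le2\tau\}$ is therefore attained at an interior point $\rho_*$. After multiplying $U$ by a constant,
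\begin{equation}\label{max}
I(\rho_*/\lambda)\le\tfrac12,\qquad I(\rho_*)=1,\qquad I(\lambda\rho_*)\le2 .
\end{equation}
Let $R=\lambda\rho_*-\tau^{-4}$. By \eqref{cacc}, the $H^1$ norm of $U$ in $B^+_{R+\tau^{-4}/2}$ is at most $C\tau^4$. Hence, in both cases,
\begin{equation}\label{small}
\frac\e\eta\,\|\nabla U\|_{L^2(Z\cap B^+_{R+\e})}\le C\tau^{-5}.
\end{equation}

We flatten the boundary inside the tube only. For $|x'|<1$, let
\[
\Phi(z)=z+\varphi(x')\big(1-|(x_N,t)|/\eta\big)_+e_N .
\]
This map is bi-Lipschitz, preserves $t$ and $Z$, is the identity outside $\overline Z$, and sends $\HH$ to $\Omega$. It satisfies $|\Phi(z)-z|\le\e$ and $|D\Phi-\mathrm{Id}|\le2\e/\eta$. Thus $V=U\circ\Phi$ is admissible for $\HH$ in $B_R^+$. By \eqref{small},
\[
\|V-U\|_{L^2(B_R^+)}\le C\tau^{-5},\qquad \|V\|_{H^1(B_R^+)}\le C\tau^4 .
\]
Moreover $\int A\nabla V\cdot\nabla\psi\,dm=\kappa_s\int\tilde hV\psi$ for all test functions $\psi$ admissible for $\HH$, where $|A-\mathrm{Id}|\le C(\e/\eta)\mathbf 1_Z$ and $\|\tilde h\|_{L^p}\le C\tau^{-10}$.

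Let $W$ be the $\HH$-harmonic function in $B_R^+$ equal to $V$ on $\partial^+B_R^+$. Test both equations with $V-W$ and use \eqref{trace}, \eqref{small} and Poincar\'e's inequality. This gives $\|V-W\|_{H^1(B_R^+)}\le C\tau^{-5}$. Consequently $|I_W(\rho)-I(\rho)|\le C\tau^{-5}$ for $\rho\le R$.

Set $g(y)=e^{-\tau y}I_W(\rho_*e^y)$, $y_-=-\log\lambda$ and $y_+=\log(R/\rho_*)$. For large $\tau$ we have $\pm y_\pm\ge1/(2\tau)$, and \eqref{max} gives
\[
g(0)\ge1-C\tau^{-5},\qquad g(y_\pm)\le1+C\tau^{-3}.
\]
By \eqref{series} and \eqref{half}, $g$ is a nonnegative combination of exponentials $e^{ay}$ with $|a|\ge1$. Hence $g''\ge g$, and so $g(y)\ge g(0)\cosh y+g'(0)\sinh y$. One of the numbers $g(y_\pm)$ is therefore at least $g(0)(1+\frac1{8\tau^2})$. This is a contradiction if $\bar\tau$ is large.
\end{proof}

\subsection{Increases and drops}
In this subsection $\Lip\varphi\le\e$, where $\e$ is small depending on $N,s,p,q$. We put $\delta=\e^{1/10}$ and $L=1400$. All points are taken in a fixed compact subset of $\Gamma$, and all indices $i,j$ are large. Let
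\[
n_j(x)=n(x,2^{-j}),\qquad \tau_j(x)=\min\{\tau\in\mathcal T:\tau\ge n_j(x)\}.
\]
Lemma \ref{almost} gives $n_{j+1}\le(1+\delta)n_j$. Each $n_j$ is continuous, so
\begin{equation}\label{growth}
\tau_j\le K(1+\delta)^j,\qquad n_{i'}\le\tfrac43n_i\quad\text{for }0\le i'-i\le L+10 .
\end{equation}
In particular, $2^{-j\sigma}\|h\|_{L^p}\le\tau_j^{-10}$ for large $j$. By inclusion of balls,
\begin{equation}\label{center}
n_i(y)\le n_{i-1}(x)+n_i(x)+n_{i+1}(x)\le4n_{i-1}(x)\qquad\text{if }|x-y|\le2^{-i-2}.
\end{equation}

\begin{lemma}\label{drop}
Suppose that $\tau_{j+1}(x)>\tau_j(x)=\tau$. Then $\tau_{j+1}(x)\le(1+3\delta)\tau$. Moreover, there is $y\in\Gamma$ with $|y'-x'|\le2^{-j}$ such that
\[
\tau_{j-5}(\xi)-\tau_{j+L+1}(\xi)\ge\tau/11\qquad\text{for all $\xi\in\Gamma$ with }|\xi-y|\le2^{-j-L-3}.
\]
\end{lemma}

\begin{proof}
Let $r=2^{-j}$. Since $n_j(x)\le\tau<n_{j+1}(x)$, both (a) and (b) of Lemma \ref{gap} fail at $x$. The failure of (a) means that $\tau>1/\delta$. Hence $\tau_{j+1}(x)\le(1+\delta)\tau+2\le(1+3\delta)\tau$.

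Put $A=n_{j-4}(x)$. By \eqref{growth}, $A\ge\frac34\tau$ and $I(x,4r)\le2^{6A}I(x,r/4)$. We claim that $n_{j+L}(y)\le A/100$ for some $y\in\Gamma$ with $|y'-x'|\le r$. Otherwise, all such $y$ satisfy $n_i(y)\ge A/200$ for $j\le i\le j+L$, and therefore
\[
I(y,2^{-L}r)\le2^{-7A}I(y,r)\le2^{-7A}I(x,4r)\le2^{-A}I(x,r/4).
\]
The tube $Z$ centered at $x$, with $\eta=2^{-L-3}\ge4\e$, is covered by $C$ half-balls $B^+_{2^{-L-1}r}(y)$ with such centers. By \eqref{cacc},
\[
r^2\int_Z|\nabla U|^2dm\le C2^{-3\tau/4}I(x,r/4)\le\tau^{-10}I(x,r/4),
\]
because $\tau>1/\delta$ is large. This is (b), a contradiction. The claim is proved.

For this $y$ and for $\xi$ as in the statement, \eqref{center} gives $n_{j+L+1}(\xi)\le A/25$. Since $A$ is large, $\tau_{j+L+1}(\xi)\le A/8$. As $|\xi-x|\le4r$, \eqref{center} also gives $\tau_{j-5}(\xi)\ge A/4$. Finally, $A/8\ge\tau/11$.
\end{proof}

\begin{proposition}\label{Lq}
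If $\Lip\varphi\le\e_0(N,s,p,q)$, then $n^*\in L^q_{\rm loc}(\Gamma)$.
\end{proposition}

\begin{proof}
Regard $f_j=\tau_j^q$ as a function of $x'$, and let
\[
P_j=(f_{j+1}-f_j)_+,\qquad Q_j=(f_j-f_{j+1})_+ .
\]
If $P_j(x')>0$, Lemma \ref{drop} gives $P_j(x')\le C\delta f_j(x')$. It also gives $\sum_{i=j-5}^{j+L}Q_i\ge11^{-q}f_j(x')$ on a ball of radius $2^{-j-L-4}$ near $x'$. Thus, for $j\ge j_0$,
\[
P_j(x')\le C\delta\,2^{j(N-1)}\int_{|\xi'-x'|<2^{1-j}}\ \sum_{i=j-5}^{j+L}Q_i(\xi')\,d\xi' .
\]
Let $w\ge0$ be Lipschitz, with compact support in the projection of $\Gamma$. For small $\delta$, \eqref{growth} gives $Q_i\le f_i\le K2^{i/2}$. Multiply the last display by $w(x')\le w(\xi')+K2^{-j}$ and integrate, to obtain
\begin{equation}\label{PQ}
\int P_jw\le C\delta\sum_{i=j-5}^{j+L}\int Q_iw+K2^{-j/2}.
\end{equation}

Let $b_l=\sum_{j=j_0}^l\int Q_jw$. Since $f_{l+1}\ge0$, \eqref{PQ} implies
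\[
b_l\le\int f_{j_0}w+\sum_{j=j_0}^l\int P_jw\le K+C\delta\,b_{l+L}.
\]
We know that $b_l\le K2^{l/2}$. If $C\delta2^{L/2}\le1/2$, iteration shows that $(b_l)$ is bounded. By \eqref{PQ}, $\sum_j\int P_jw<\infty$. Since $\sup_{j\ge j_0}f_j\le f_{j_0}+\sum_{j\ge j_0}P_j$, the proposition follows.
\end{proof}

\subsection{Blow-up analysis}
Here $\varphi$ is any Lipschitz function. The second part of the next statement has a local analogue in \cite{KL}.

\begin{proposition}\label{blowup}
Let $x\in\Gamma$ be a doubling point. Then $\int_{B_r'(x)}u^2$ is comparable to $r^{2s-2}I(x,r)$ as $r\to0$. In particular, $u$ satisfies a doubling inequality at $x$ and does not vanish to infinite order there.

If, in addition, $(\Omega-x)/r$ converges to a cone $\cC$ as $r\to0$, then $\gamma(x)$ exists and is one of the numbers $\gamma_j(\cC)$. All limits as $r\to0$ of the functions $U((x,0)+r\,\cdot)$, normalized in $L^2(B_1^+)$, are nonzero $\cC$-harmonic functions, homogeneous of degree $\gamma(x)$.
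\end{proposition}

\begin{proof}
By doubling and \eqref{cacc}, the normalized functions are bounded in $H^1(B_R^+)$ for every $R$. The rescaled potentials tend to zero in $L^p$. Along subsequences, the rescaled domains converge to a Lipschitz subgraph $\Omega'$. The functions and their traces converge in $L^2_{\rm loc}$ to a nonzero $\Omega'$-harmonic function $W$. By weak unique continuation, the trace of $W$ on $B_1'$ is not zero. This proves the first part.

Assume now that $\Omega'=\cC$. By \eqref{series} and Cauchy--Schwarz, the index of $W$ satisfies $n_W(r/2)\le n_W(r)$, with equality only if $W$ is homogeneous. Suppose that $n(x,2^{-j})$ has no limit. Choose $\tau\notin\{\ell_i\}$ strictly between its lower and upper limits. Then $n(x,2^{-j})\le\tau<n(x,2^{-j-1})$ for infinitely many $j$. A limit along these scales satisfies $n_W(1)\le\tau\le n_W(1/2)$. Hence $W$ is homogeneous and $\tau\in\{\ell_i\}$, a contradiction.

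So $n(x,2^{-j})$ converges to some $\ell$. Every limit $W$ has $n_W=\ell$ along a geometric sequence of radii. It is therefore homogeneous, with $\ell=2\gamma_i+N+2-2s$ for some $i$. The first part gives $\gamma(x)=\gamma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $C^1$ boundary is locally, after a rotation, a graph with arbitrarily small Lipschitz constant. So Proposition \ref{Lq} gives $n^*\in L^q_{\rm loc}(\Gamma)$ in both cases. At a doubling point where $\varphi$ is differentiable, Proposition \ref{blowup} and \eqref{half} give $\gamma(x)\in s+\N$ and $2\gamma(x)\le n^*(x)$. By Rademacher's theorem, this applies almost everywhere.

Let $\varphi\in C^1$ and let $x$ be a doubling point. Choose $\tau\in\mathcal T$ with $\tau\ge3n^*(x)$. After a rotation, $|\nabla\varphi|\le\tau^{-10}$ near $x'$. For a large $j$, the first inequality in \eqref{center} gives $n(y,2^{-j})\le\tau$ whenever $|y-x|\le2^{-j-2}$. By Lemma \ref{gap}(a), this bound persists at all smaller dyadic scales. Hence all such $y\in\Gamma$ are doubling points.
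\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Let $n_j=n(0,2^{-j})$. Since $r\vartheta(r)$ is nondecreasing, (i) gives $\sum_j\vartheta(2^{-j})<\infty$. Then $(n_j)$ is bounded by Lemma \ref{almost}.

Under (ii), we have $|\nabla\varphi|\le2c_0/j$ for $|x'|<2^{-j}$, and Lemma \ref{almost} gives $n_j\le Kj^{Cc_0}$. Choose $c_0$ with $Cc_0<1/10$. For large $j$, Lemma \ref{gap}(a) then applies with $r=2^{-j}$ and $\tau=\min\{\tau'\in\mathcal T:\tau'\ge n_j\}$. These numbers $\tau$ are thus eventually nonincreasing, and $(n_j)$ is bounded.
\end{proof}

\section{Infinite order of vanishing in a $C^1$ domain}\label{s5}

From now on $h=0$, $s>1/2$, $N\ge5$, and all domains have $\Lip\varphi\le1$. Let $\mathcal X(\Omega)$ be the space of admissible functions in $\mathcal D^{1,2}(\R^{N+1}_+)$, with scalar product $(V,W)=\int\nabla V\cdot\nabla W\,dm$. The ball $B_*=B_1'(-10e_N)$ lies in every such domain. For $f\in L^2(B_*)$, let $U_{\Omega,f}\in\mathcal X(\Omega)$ represent the functional $V\mapsto\kappa_s\int_{B_*}fV$. It is the extension of its trace, which solves \eqref{eq} and is nontrivial if $f\ne0$.

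We shall use the following \emph{stability property}. If $\varphi_n\to\varphi$ locally uniformly and a sequence of functionals on $\mathcal D^{1,2}$ converges weakly, then their representatives in $\mathcal X(\Omega_{\varphi_n})$ converge weakly to the representative of the limit in $\mathcal X(\Omega_\varphi)$. Indeed, weak limits are admissible, and every smooth test function for $\Omega_\varphi$ is eventually a test function for $\Omega_{\varphi_n}$.

\subsection{Gluing at small scales}
Fix $\e\in(0,1)$ and $k\in\N$.

\begin{definition}
A \emph{flat cone} is a cone $\Omega_\varphi$ with $\Lip\varphi<\e$ and $\varphi$ real analytic off the origin.

A \emph{state} is a pair $(\Omega_\varphi,f)$ such that $f\neq0$, $\varphi$ is smooth off the origin, and $\Omega_\varphi$ coincides near $0$ with a flat cone. Near $0$ we then have $U_{\Omega,f}=\sum c_j(\Omega,f)v_j$. The nonzero homogeneous part of lowest degree is the \emph{leading term} of the state, and its degree is the \emph{order}.

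A state $(\Omega_\varphi,f)$ is a \emph{limit} of a class of states if, for all sufficiently small $\eta>0$, the class contains a state $(\Omega_{\tilde\varphi},\tilde f)$ with
\begin{equation}\label{limit}
\|\tilde f-f\|_{L^2}<\eta,\qquad \tilde\varphi=\varphi\ \text{ for }|x'|\ge\eta,\qquad |\nabla\tilde\varphi|\le\e\ \text{ for }|x'|<\eta .
\end{equation}
A state is \emph{good} if it is a limit of states with cone $\HH$ and order at least $k+1+s$. A nonzero homogeneous $\cC$-harmonic function $v$ is \emph{good} if all states with cone $\cC$ whose leading term is a multiple of $v$ are good.
\end{definition}

A limit of good states is good. Our goal is to show that, for large $k$, all states with cone $\HH$ and order $k+s$ are good.

Given a radial cutoff $\zeta$ equal to $1$ near the origin, set
\[
[S,V]_\zeta=\int\nabla\zeta\cdot(S\nabla V-V\nabla S)\,dm=(\zeta S,V)-(S,\zeta V).
\]
The first expression only involves the support of $\nabla\zeta$, and is a bounded functional of $V\in\mathcal D^{1,2}$. The next lemma is a duality argument of the type used in \cite{DSV,GSU}.

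\begin{lemma}\label{jets}
If $\Omega$ coincides with a cone near $0$, the map $f\mapsto(c_j(\Omega,f))_{j\le M}$ is onto $\R^M$, for every $M$.
\end{lemma}

\begin{proof}
Take $\zeta$ supported where $\Omega$ is conical. If the map is not onto, \eqref{wr} provides a nonzero $S=\sum_{j\le M}a_jv_j^*$ with $[S,U_{\Omega,f}]_\zeta=0$ for all $f$. Let $S_0\in\mathcal X(\Omega)$ represent $[S,\cdot]_\zeta$. Then $\int_{B_*}fS_0=0$ for all $f$. The function $\zeta S-S_0$ is $\Omega$-harmonic away from the origin and vanishes on $B_*$, so it is zero. This is impossible, since $\zeta S$ has infinite energy.
\end{proof}

Changing $f$ slightly by means of Lemma \ref{jets}, we obtain two facts.
\begin{itemize}
\item[(G1)] The good vectors of an eigenspace, together with $0$, form a closed set.
\item[(G2)] If a cone has a good vector of degree $\gamma$, all states with this cone and order greater than $\gamma$ are good.
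\end{itemize}

A \emph{transition} from a flat cone $\cC$ to a flat cone $\cC'$ is a domain $\Sigma=\Omega_\varphi$, with $\Lip\varphi<\e$ and $\varphi$ smooth off the origin, which equals $\cC$ for large $|x'|$ and $\cC'$ near $0$. Primes refer to $\cC'$. Let $F_M=\operatorname{span}\{v_1,\dots,v_M\}$. For $v\in F_M$ there is a unique $\Sigma$-harmonic function $v^\Sigma$ with $v^\Sigma-v\in\mathcal D^{1,2}$. Explicitly, if $\zeta=1$ on a large ball, $v^\Sigma-(1-\zeta)v$ represents $[v,\cdot]_\zeta$ in $\mathcal X(\Sigma)$. Define $T:F_M\to F_M'$ by letting $Tv$ be the sum of the first $M$ terms in the expansion of $v^\Sigma$ at $0$.

\begin{lemma}\label{glue}
Assume that $\gamma_M<\gamma_{M+1}$, $\gamma_M'<\gamma'_{M+1}$, and that $T$ is invertible.
\begin{itemize}
\item[(i)] If all states with cone $\cC'$ and order greater than $\gamma_M'$ are good, so are all states with cone $\cC$ and order greater than $\gamma_M$.
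\item[(ii)] Let $w\in F_M'$ be good, and let $v$ be the component of degree $\gamma_M$ of $T^{-1}w$. If $v\ne0$, then $v$ is good.
\end{itemize}
Part (i) also holds for $M=0$, with $\gamma_0=\gamma_0'=0$.
\end{lemma}

\begin{proof}
Let $(\Omega,f)$ be a state with cone $\cC$ and leading term $v$ of degree $\gamma$. For small $\rho$, let $\Omega_\rho$ be obtained from $\Omega$ by replacing $\cC$ with $\rho\Sigma$ near $0$. With $\zeta_\rho=\zeta(\cdot/\rho)$, the function $U_{\Omega_\rho,f}-(1-\zeta_\rho)U_{\Omega,f}$ represents $[U_{\Omega,f},\cdot]_{\zeta_\rho}$ in $\mathcal X(\Omega_\rho)$. We have $\rho^{-\gamma}U_{\Omega,f}(\rho\,\cdot)\to v$ in $H^1_{\rm loc}$. By the stability property, $\rho^{-\gamma}U_{\Omega_\rho,f}(\rho\,\cdot)\to v^\Sigma$ weakly in $H^1_{\rm loc}$. Hence
\[
e(\rho):=\sum_{i\le M}\rho^{\gamma_i'-\gamma}c_i(\Omega_\rho,f)\,v_i'
\]
converges as $\rho\to0$, and its limit is $Tv$ if $\gamma\le\gamma_M$.

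By Lemma \ref{jets}, choose $f_j$, $j\le M$, so that $(\Omega,f_j)$ has leading term $v_j$. By the same argument, the matrix $T(\rho)=(\rho^{\gamma_i'-\gamma_j}c_i(\Omega_\rho,f_j))_{i,j\le M}$ converges to $T$. Put $w=0$ in case (i). In case (ii), normalize the state so that its leading term is the given $v$. Set
\[
\sum_{j\le M}a_j(\rho)v_j=T(\rho)^{-1}(w-e(\rho)),\qquad f_\rho=f+\sum_{j\le M}a_j(\rho)\rho^{\gamma-\gamma_j}f_j .
\]
The $a_j(\rho)$ are bounded. In case (ii), those with $\gamma_j=\gamma$ tend to zero, by the choice of $v$. Thus $f_\rho\to f$ in both cases. By construction, $\sum_{i\le M}\rho^{\gamma_i'-\gamma}c_i(\Omega_\rho,f_\rho)v_i'=w$. So the states $(\Omega_\rho,f_\rho)$ are good, and so is their limit $(\Omega,f)$.
\end{proof}

\subsection{Variations of the boundary}
Let $\cC$ be a flat cone with outer normal $\nu$. For a smooth vector field $X$ on $\overline{\R^{N+1}_+}$ with zero $t$-component, set
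\[
\mathcal B_X(V,W)=\int\big[(\operatorname{div}X)\mathrm{Id}-DX-DX^{\mathsf T}\big]\nabla V\cdot\nabla W\,dm .
\]
We need a local form of the fractional Hadamard formula, for which see \cite{DFW}, with an analytic boundary coefficient.

\begin{lemma}\label{had}
To each function $V$ which is $\cC$-harmonic away from the origin one can associate, linearly, a real analytic function $b_V$ on $\partial\cC\setminus\{0\}$ such that
\begin{equation}\label{hadf}
\mathcal B_X(V,W)=-c_s\int_{\partial\cC}b_Vb_W\,X\cdot\nu,\qquad c_s>0,
\end{equation}
whenever $X$ has compact support not containing the origin. If $v$ is homogeneous of degree $\gamma$, then $b_{v^*}=|x|^{2s-N-2\gamma}b_v$.
\end{lemma}

\begin{proof}
Near a point of $\partial\cC\setminus\{0\}$ use analytic coordinates $(y,d,t)$, where $y$ parametrizes $\partial\cC$ and $d$ is the signed distance, positive outside $\cC$. The Dirichlet set $\{d\ge0,\ t=0\}$ is invariant under translations in $y$.

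We first use the parameter trick of \cite{Ang}. Let $\chi_0$ be a cutoff supported in the coordinate patch and equal to $1$ near the point. For small $a\in\R^{N-1}$, the function $V(y+\chi_0a,d,t)$ solves a coercive variational problem in a fixed space, with fixed boundary values. Its coefficient matrix, divided by $t^{1-2s}$, is analytic in $a$ with values in $L^\infty$. So this function is analytic in $a$ with values in $H^1$, and $\|\partial_y^\alpha V\|_{H^1}\le K^{|\alpha|+1}\alpha!$ near the point. Therefore $y\mapsto V(y,\cdot)$ is analytic with values in $H^1$ of a small half-disc of the $(d,t)$-plane.

For fixed $y$, the function $V(y,\cdot)$ solves the planar mixed problem with right-hand side $t^{1-2s}F(y,\cdot)$. Here $F$ is an analytic combination of $\partial_dV$, $\partial_yV$ and $\partial_y^2V$, so it is analytic in $y$ with values in $L^2$. Let $\Delta_\rho$ be the half-disc of radius $\rho$, let $U_0=(\sqrt{d^2+t^2}-d)^s$, and put
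\[
\mathcal E(\rho)=\min_b\|\nabla_{d,t}(V-bU_0)\|_{L^2(\Delta_\rho)}.
\]
The planar modes have degrees $s+j$, $j\in\N$, and the first is $U_0$. The $L^2(\Delta_\rho)$ norms of their gradients are proportional to $\rho^{j+1/2}$. Comparison with the solution of the homogeneous problem in $\Delta_\rho$ gives $\mathcal E(\rho/4)\le\frac18\mathcal E(\rho)+C\rho\|F\|_{L^2}$. By iteration there is a number $b_V(y)$ with
\begin{equation}\label{exp}
\|\nabla_{d,t}(V-b_V(y)U_0)\|_{L^2(\Delta_\rho)}\le K\rho .
\end{equation}
This number is a bounded linear functional of $(V(y,\cdot),F(y,\cdot))\in H^1\times L^2$, so it is analytic in $y$. The formula for $b_{v^*}$ follows from \eqref{exp}. Poincar\'e's inequality also gives $\|\partial_yV\|_{L^2(\Delta_\rho)}\le K\rho$.

If $X$ vanishes near $\partial\cC\times\{0\}$, its flow preserves admissibility. Then $\mathcal B_X(V,W)=0$ by minimality and polarization. So in general we may replace $X$ by $\chi(|(d,t)|/\rho)X$, where $\chi$ is a cutoff equal to $1$ near $0$. Let $\rho\to0$. By \eqref{exp}, only the terms containing $\chi'$ and the leading parts of $V$ and $W$ survive. In polar coordinates $(\varrho,\phi)$ of the $(d,t)$-plane, they give \eqref{hadf} with
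\[
c_s=\int_0^\pi t^{1-2s}\big(|\nabla U_0|^2\cos\phi-2\,\partial_dU_0\,\partial_\varrho U_0\big)\Big|_{\varrho=1}d\phi=2s^2\int_0^\pi\tan^{2s-1}\frac\phi2\,d\phi>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{mix}
If an eigenspace $E$ of a flat cone $\cC$ contains a good vector, then all its nonzero vectors are good.
\end{proposition}

\begin{proof}
Let $\gamma=\gamma_M<\gamma_{M+1}$ be the degree of $E$, and let $P$ be the orthogonal projection onto $E$. Let $R_\alpha$ be the group of rotations generated by $Y=x_1\partial_N-x_N\partial_1$. The operator $J=PY$ is skew-symmetric on $E$. For small $|\alpha|$ the cone $R_\alpha\cC$ is flat, and we set
\[
G_\alpha=\{0\}\cup\{w\in E:\ w\circ R_\alpha^{-1}\text{ is good for }R_\alpha\cC\}.
\]
These sets are closed by (G1).

\emph{Step 1: first variation.} Let $X$ have compact support and equal $aY$ near the origin, where $a\in\{0,1\}$. Let $\Phi_\delta$ be its flow. For small $|\delta|$, the domain $\Sigma=\Phi_\delta(\cC)$ is a transition from $\cC$ to $R_{a\delta}\cC$. We identify the modes of the two cones by the rotation.

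For $v\in F_M$, the function $V_\delta=v^\Sigma\circ\Phi_\delta$ solves $\operatorname{div}(t^{1-2s}A_\delta\nabla V_\delta)=0$, with the boundary conditions of $\cC$. Here
\[
A_\delta-\mathrm{Id}=\delta\big[(\operatorname{div}X)\mathrm{Id}-DX-DX^{\mathsf T}\big]+O(\delta^2)
\]
is supported in a fixed half-annulus. Hence $\|V_\delta-v\|_{\mathcal D^{1,2}}=O(\delta)$. Green's identity for $V_\delta$ and $v_i^*$ on a larger half-annulus, together with \eqref{wr}, gives
\[
(2\gamma_i+N-2s)\langle v-Tv,v_i\rangle=\int(A_\delta-\mathrm{Id})\nabla V_\delta\cdot\nabla v_i^*\,dm=\delta\,\mathcal B_X(v,v_i^*)+O(\delta^2).
\]
Thus $T$ is invertible, and $S_\delta=PT^{-1}|_E=\mathrm{Id}+\delta B_X+O(\delta^2)$, where
\[
\langle B_Xv,w\rangle=(2\gamma+N-2s)^{-1}\mathcal B_X(v,w^*),\qquad v,w\in E.
\]
Lemma \ref{glue}(ii), applied to $R_\alpha\Sigma$, gives $S_\delta G_{\alpha+a\delta}\subset G_\alpha$ for small $|\alpha|$ and $|\delta|$.

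Let $\zeta$ be constant near $0$ and have compact support. For homogeneous $\cC$-harmonic $v$ and $w$ of degrees $\gamma$ and $\gamma'$, a direct computation gives
\begin{equation}\label{rot}
\mathcal B_{\zeta(|z|)Y}(v,w^*)=(\gamma+\gamma'+N-2s)\,\langle Yv,w\rangle\int_0^\infty\zeta'(r)\,r^{\gamma-\gamma'}dr .
\end{equation}
Taking $\zeta(0)=1$ and $X=\zeta Y$, we get $B_X=-J$. Iterate the inclusion $n$ times with $\delta=\pm\alpha/n$ and let $n\to\infty$. This gives $G_\alpha=e^{\alpha J}G_0$.

Similarly, when $a=0$, each $G_\alpha$ is invariant under $e^{\theta B_X}$ for all $\theta\in\R$. Consequently $G_0$ is invariant under the one-parameter groups generated by
\begin{equation}\label{gen}
e^{-\alpha J}B_Xe^{\alpha J},\qquad |\alpha|\text{ small},\quad 0\notin\operatorname{supp}X .
\end{equation}

\emph{Step 2: nondegeneracy.} Let $v\in E\setminus\{0\}$ and $v^\alpha=e^{\alpha J}v$. We claim that $b_{v^\alpha}\equiv0$ only for isolated values of $\alpha$. Otherwise this holds for all $\alpha$, by analyticity in $\alpha$. Use \eqref{hadf} and \eqref{rot} with $\zeta\in C_c^\infty(0,\infty)$. They show that $Yv^\alpha$ is orthogonal to all the other eigenspaces. Hence $\partial_\alpha v^\alpha=Jv^\alpha=Yv^\alpha$, that is, $v^\alpha=v\circ R_\alpha$. In particular, $v\circ R_\pi$ is admissible for $\cC$. So the trace of $v$ vanishes near $-e_N\in\cC$, which contradicts weak unique continuation.

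\emph{Step 3: conclusion.} Given nonzero $v,w\in E$, choose a small $\alpha$ such that neither $b_{v^\alpha}$ nor $b_{w^\alpha}$ vanishes identically. Their product does not vanish identically either, since they are analytic and $\partial\cC\setminus\{0\}$ is connected. By Lemma \ref{had}, $\langle B_Xv^\alpha,w^\alpha\rangle\ne0$ for some $X$. As $w$ is arbitrary, the images of $v$ under the operators \eqref{gen} span $E$.

By the inverse function theorem, $G_0\setminus\{0\}$ is open in $E\setminus\{0\}$. It is also closed, nonempty and symmetric. Hence it equals $E\setminus\{0\}$.
\end{proof}

\subsection{Crossing of eigenvalues}
Write $x'=(y_1,y_2,x'')\in\mathbb C\times\mathbb C\times\R^{N-5}$. Consider the flat cones
\[
\cC_\lambda=\{x_N<\lambda g(x')\},\qquad g(x')=\frac{|y_2|^2-|y_1|^2}{|x'|},\qquad 0\le\lambda\le\lambda_1:=\e/4 .
\]
They are invariant under the torus of rotations of $y_1$ and $y_2$. The shear $z\mapsto z+(\lambda'-\lambda)g(x')e_N$ induces an equivariant bi-Lipschitz map of $\mathbb S^N_+$, whose distortion tends to zero with $\lambda'-\lambda$. So the exponents $\gamma_j(\lambda)$ are continuous in $\lambda$, and $F_M(\lambda)$ is continuous wherever $\gamma_M(\lambda)<\gamma_{M+1}(\lambda)$.

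Let $M_k$ be the number of exponents of $\HH=\cC_0$ not exceeding $k+s$, counted with multiplicity.

\begin{lemma}\label{cross}
If $k\ge k(\e)$, then $\gamma_{M_k}(\lambda)=\gamma_{M_k+1}(\lambda)$ for some $\lambda\in[0,\lambda_1]$.
\end{lemma}

\begin{proof}
Complexify, and let $\alpha_1(\lambda)$ and $\alpha_2(\lambda)$ be the lowest exponents of $\cC_\lambda$ among functions which transform under the torus like $y_1^k$ and $y_2^{k+1}$, respectively. An eigenfunction in one of these classes which is positive after removal of the phase is the ground state of the class. The functions $y_1^kU_0$ and $y_2^{k+1}U_0$ thus show that $\alpha_1(0)=k+s$ and $\alpha_2(0)=k+1+s$.

Suppose that $\gamma_{M_k}<\gamma_{M_k+1}$ on all of $[0,\lambda_1]$. Then the multiplicities of the characters of the torus in $F_{M_k}(\lambda)$ are constant. The first character occurs and the second does not, so $\alpha_1(\lambda_1)<\alpha_2(\lambda_1)$. Since $2s>1$, this is contradicted for large $k$ by the estimates
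\begin{equation}\label{two}
\alpha_1(\lambda_1)\ge k+2s-K/k,\qquad \alpha_2(\lambda_1)\le k+1+K/k,
\end{equation}
which we now prove, with $K$ independent of $k$.

The circle $\{|y_1|=1\}\subset\mathbb S^{N-1}$ lies outside $\overline{\cC_{\lambda_1}}$, and the circle $\{|y_2|=1\}$ lies inside $\cC_{\lambda_1}$. Fix invariant cutoffs $\chi_1,\chi_2$ on the closed hemisphere, equal to $1$ near the respective circles, with traces supported outside and inside $\cC_{\lambda_1}$, respectively.

Let $\psi$ be a normalized eigenfunction in the $i$-th class, either for $\cC_{\lambda_1}$ or for the pure Neumann problem, with eigenvalue $\mu\le k^2+Ck$. Since $|\nabla\psi|^2\ge k^2|\psi|^2/|y_i|^2$, we have $\int t^{1-2s}(|y_i|^{-2}-1)|\psi|^2\le C/k$. So $\psi$ concentrates on the $i$-th circle. The identity
\[
\int t^{1-2s}|\nabla(\chi_i\psi)|^2=\int t^{1-2s}\big(\mu\chi_i^2+|\nabla\chi_i|^2\big)|\psi|^2
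\]
then shows that the Rayleigh quotient of $\chi_i\psi$ is at most $\mu+K$.

For $i=2$, take $\psi$ proportional to $y_2^{k+1}$. Then $\chi_2\psi$ is admissible, which gives the second estimate in \eqref{two}. For $i=1$, take the ground state of the class for $\cC_{\lambda_1}$. Among functions of this class with zero trace, the ground state is $t^{2s}y_1^k$, of degree $k+2s$. Comparison with it gives $\mu\le k^2+Ck$. As $\chi_1\psi$ has zero trace, we also get $\mu+K\ge(k+2s)(k+N)$, and the first estimate follows.
\end{proof}

\begin{proposition}\label{raise}
If $k\ge k(\e)$, every state with cone $\HH$ and order at least $k+s$ is good.
\end{proposition}

\begin{proof}
By Proposition \ref{mix} and (G2), there is $\beta(\lambda)\in\N\cup\{\infty\}$ such that a state with cone $\cC_\lambda$ is good if its order exceeds $\gamma_{\beta(\lambda)}(\lambda)$, while the first $\beta(\lambda)$ modes span a sum of eigenspaces containing no good vector. In particular, $\gamma_\beta<\gamma_{\beta+1}$ when $\beta$ is finite. By definition, $\beta(0)\le M_k$. Suppose that the proposition fails, so that $\beta(0)=M_k$. We show that $\beta\equiv M_k$ on $[0,\lambda_1]$, which contradicts Lemma \ref{cross}.

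For $\lambda,\lambda'$ close to a given $\lambda_0$, consider the transition from $\cC_\lambda$ to $\cC_{\lambda'}$ defined by $\varphi=(\lambda+(\lambda'-\lambda)\zeta(|x'|))g$, with a fixed cutoff $\zeta$. Suppose that $\gamma_M(\lambda_0)<\gamma_{M+1}(\lambda_0)$. Then $Tv-v\to0$ in $L^2(\mathbb S^N_+)$ as $\lambda,\lambda'\to\lambda_0$, uniformly for unit vectors $v\in F_M(\lambda)$. Indeed, along subsequences the first $M$ modes of both cones converge to orthonormal bases of $F_M(\lambda_0)$, and $v^\Sigma-v\to0$ weakly by the stability property. In particular, $T$ is invertible. This has two consequences for $\lambda$ near $\lambda_0$.

First, if $\beta(\lambda_0)<\infty$, then $\beta(\lambda)\le\beta(\lambda_0)$. This is Lemma \ref{glue}(i) for the transition from $\cC_\lambda$ to $\cC_{\lambda_0}$, with $M=\beta(\lambda_0)$.

Second, if $\beta(\lambda)\le M_k$, then $\beta(\lambda_0)\le\beta(\lambda)$. To see this, let $E$ be the eigenspace of $\cC_{\lambda_0}$ of degree $\gamma_{\beta(\lambda)+1}(\lambda_0)$, and let $M$ be its last index. There are only finitely many possibilities for $M$. The $M$-th mode $w$ of $\cC_\lambda$ is good, and is close to a unit vector of $E$. For the transition from $\cC_{\lambda_0}$ to $\cC_\lambda$, the component of $T^{-1}w$ in $E$ is therefore nonzero. It is good by Lemma \ref{glue}(ii), and so $\beta(\lambda_0)\le\beta(\lambda)$.

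These two facts show that $\{\lambda:\beta(\lambda)=M_k\}$ is open and closed in $[0,\lambda_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Choose $k_0$ and a nonincreasing sequence $\e_k\to0$ such that $k\ge k(\e_k)$ for all $k\ge k_0$. By Lemma \ref{jets}, there is a state $(\HH,f_{k_0})$ of order at least $k_0+s$, with $\|f_{k_0}\|_{L^2}=1$.

We construct inductively states $(\Omega_{\varphi_k},f_k)$ with cone $\HH$ and order at least $k+s$, and we denote the corresponding solutions by $U_k$. Given the $k$-th state, choose $r_k<2^{-k}$ with $\int_{B_{r_k}^+}U_k^2\,dm<r_k^k$. Proposition \ref{raise} gives the next state, satisfying \eqref{limit} with $\e=\e_k$ and $\eta=\eta_k<2^{-k-2}$. We take the $\eta_k$ decreasing, and so small that
\[
\int_{B_{r_l}^+}U_{k+1}^2\,dm<r_l^l\qquad\text{for }k_0\le l\le k .
\]
This is possible by the stability property.

Then $f_k\to f\neq0$ in $L^2$, and $\varphi_k\to\varphi$ uniformly. We have $\varphi=\varphi_k$ for $|x'|\ge\eta_k$, and $|\nabla\varphi|\le\e_k$ for $|x'|<\eta_k$. So $\varphi$ is smooth off the origin and of class $C^1$, with $\nabla\varphi(0)=0$. The trace $u$ of $U=U_{\Omega_\varphi,f}$ is a nontrivial solution of \eqref{eq} which vanishes outside $\Omega_\varphi$. By stability, $I(0,r_l)\le r_l^l$ for all $l\ge k_0$.

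It follows that the sequence $n(0,2^{-j})$ is unbounded. It actually tends to infinity. Indeed, if it were at most some $\tau\in\mathcal T$ for infinitely many $j$, Lemma \ref{gap}(a) would keep it at most $\tau$ from some point on. Hence $I(0,r)=O(r^k)$ for every $k$. Finally, the even reflection of $|U|$ is a subsolution of $\operatorname{div}(|t|^{1-2s}\nabla\,\cdot)=0$ near the origin. The local boundedness estimate of \cite{FKS} gives $\sup_{B_r'}|u|=O(r^k)$ for every $k$.
\end{proof}

\end{document}
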